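\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\gens}{gens}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[White's conjecture and simplex faces]{White's quadratic conjecture and simplex faces of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
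White's quadratic conjecture, as extended by Herzog and Hibi, predicts that the toric ideal of a polymatroidal ideal is generated by quadrics. We prove that a minimal generator of degree $k\ge 3$ can exist only if the base polytope has two $k$-dimensional simplex faces of opposite orientations. The conjecture therefore holds for every polymatroid without two oppositely oriented tetrahedral faces, whether or not it is representable. For arbitrary polymatroids we show that every monomial in the multidegree of such a generator is squarefree, and that this multidegree has slack exactly one in at least $k+1$ of the rank inequalities. In particular, if a matroid is a disjoint union of three bases and each nonempty proper flat $F$ has at most $3r(F)-2$ elements, then all its partitions into bases are connected by quadratic moves. The proofs combine a new exchange property with the Dilworth truncation. We do not settle the conjecture in full.
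\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a monomial ideal of $R=\K[x_1,\ldots,x_n]$ generated in one degree. Among the defining equations of its Rees algebra $R[It]$ are the algebraic relations between the generators of $I$, which form the \emph{toric ideal} $J_I$. If $I$ is polymatroidal, then $J_I$ and the linear syzygies of $I$ generate all the equations~\cite{HHV05,CH03}. So $R[It]$ is defined by quadrics whenever $J_I$ is generated by quadrics. White conjectured that this always happens for matroids~\cite{W80}, and Herzog and Hibi extended the problem to polymatroids~\cite{HH02}. DiPasquale and Jabbar Nezhad, after constructing quadratic Gr\"obner bases for principal $L$-Borel ideals, point to it as the general problem behind their questions~\cite[Section~7]{DJ20}.

Two stronger statements have recently been disproved. The Fano matroid has no quadratic Gr\"obner basis~\cite{BCLLM26,DFMR26}, and Larson found a matroid whose toric ideal is not generated by symmetric exchanges~\cite{L26}. Generation by arbitrary quadrics remains open. It is known for graphic matroids~\cite{B08}, transversal polymatroids~\cite{C07}, strongly base orderable matroids~\cite{LM14}, and paving matroids~\cite{YY25}. Ercan's recent preprint adds, among other classes, regular and split matroids and those of rank at most five~\cite{E26}. For an arbitrary matroid, minimal generators have been excluded in degrees which are large compared with the rank or corank~\cite{L21,E26}.

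Our main result, Theorem~\ref{thm:Main}, applies to every polymatroid and to every degree $k\ge3$. It gives three necessary conditions for $J_I$ to have a minimal generator of degree $k$. The first concerns only the shape of the base polytope $P(I)$. Call a translate of $c\cdot\operatorname{conv}\{e_i:i\in V\}$ a \emph{positive simplex} if $c>0$ and a \emph{negative simplex} if $c<0$. We prove that $P(I)$ must have both a positive and a negative $k$-dimensional simplex among its faces. Hence
\begin{quote}
\emph{$J_I$ is generated by quadrics unless $P(I)$ has both a positive and a negative tetrahedron as faces}
\end{quote}
(Corollary~\ref{cor:Quadrics}). The ideals with no negative tetrahedron form a class which is closed under products and contains all transversal polymatroidal ideals, in particular the principal $L$-Borel ideals of~\cite{DJ20}. The other two conditions restrict the multidegree of a generator, and they carry information for all matroids. For instance, every cubic relation $T_m^2T_{m'}-T_{m_1}T_{m_2}T_{m_3}$ of every polymatroidal ideal follows from quadrics (Corollary~\ref{cor:Squarefree}). So do all relations on three disjoint bases when no proper flat is nearly as dense as the ground set (Corollary~\ref{cor:Disjoint}). These results fall short of the full conjecture, and Remark~\ref{rem:Left} shows what they leave out.

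The proof has three ingredients. The first is Blasiak's translation of the problem into the connectivity of a graph of partitions into bases~\cite{B08} (see also~\cite[Section~2]{DJ20}). The second is an exchange property which holds \emph{inside each connected component} (Proposition~\ref{prop:Exchange}). It says that the elements which a given element can replace in a basis span that element, up to an error measured by a tight set. We derive it from the augmenting paths of Edmonds' partition algorithm~\cite{E65}. The third is a counting argument which shows that these errors cannot block all exchanges at once (Proposition~\ref{prop:Family}). It uses the Dilworth truncation and the analogue of the decomposition of a graph into rigid components, familiar from planar rigidity.

Section~\ref{sec:Fibers} passes from toric fibers to matroid partitions, and Section~\ref{sec:Tight} collects facts about tight sets. We prove the exchange property in Section~\ref{sec:Exchange} and a connectivity criterion for matroids in Section~\ref{sec:Criterion}. Section~\ref{sec:Main} contains the main theorem and its corollaries, and Section~\ref{sec:Conclusion} some remarks and questions. First we give an example.

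\begin{example}\label{ex:intro}
For distinct indices $a,b,c,d$, let $V_{abcd}$ be generated by $x_ax_bx_cx_d$, $x_c^2x_d^2$, and the twelve monomials $x_i^2x_jx_l$ with distinct $i,j,l\in\{a,b,c,d\}$. This is the ideal of the V\'amos polymatroid, which violates Ingleton's inequality and so is not representable. Its base polytope is three-dimensional and is not a tetrahedron. By Corollary~\ref{cor:Products}, any product of ideals $V_{abcd}$ and monomial prime ideals has a Rees algebra defined by quadrics, however the sets of variables overlap.
\end{example}

\section{Toric fibers and partitions into bases}\label{sec:Fibers}

Throughout, $\K$ is any field and $k\ge3$ is an integer. For a monomial $m$ and $U\subseteq[n]$, let $\deg_Um$ be the degree of $m$ in the variables indexed by $U$.

\begin{definition}
Let $\rho:2^{[n]}\to\Z$ be nondecreasing and submodular, with $\rho(\emptyset)=0$. The \emph{polymatroidal ideal} $I$ with rank function $\rho$ is generated by
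\[
\gens(I)=\{m:\deg m=\rho([n])\text{ and }\deg_Um\le\rho(U)\text{ for all }U\subseteq[n]\}.
\]
The convex hull of the exponent vectors of these monomials is the \emph{base polytope} $P(I)$. The ideal $J_I$ is the kernel of $\K[\bT]=\K[T_m:m\in\gens(I)]\to R$, $T_m\mapsto m$. The \emph{multidegree} of a monomial of $\K[\bT]$ is its image in $R$.
\end{definition}

We use the following standard facts; see~\cite{HH02,CH03} and~\cite[Chapter~44]{S03}. Write $\rho(V\mid U)=\rho(U\cup V)-\rho(U)$.
\begin{enumerate}
\item[(P1)] For disjoint $U,V\subseteq[n]$, the function $\rho(\,\cdot\mid U)$ on subsets of $V$ is a rank function, called a \emph{minor} of $\rho$. Its base polytope is a translate of a face of $P(I)$.
\item[(P2)] The generators $m$ with $\deg_Um=\rho(U)$ are exactly the products of a generator for the restriction of $\rho$ to $U$ and a generator for $\rho(\,\cdot\mid U)$ on $[n]\setminus U$.
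\item[(P3)] If $w$ is a common multiple of $\gens(I)$, the monomials $w/m$, $m\in\gens(I)$, generate a polymatroidal ideal $I^*$. Its rank function is $\deg_Uw-\rho([n])+\rho([n]\setminus U)$, and $P(I^*)$ is a translate of $-P(I)$.
\item[(P4)] A product of polymatroidal ideals is polymatroidal, and its base polytope is the Minkowski sum of those of the factors.
\end{enumerate}

\begin{definition}
Let $\mu$ be a product of $k$ generators of $I$. The \emph{fiber graph} $\Gamma_\mu$ has as vertices the ordered factorizations $\mu=m_1\cdots m_k$ into generators. Two of them are adjacent if they agree in at least one position. The \emph{slack} of $U\subseteq[n]$ is
\[
\delta_\mu(U)=k\rho(U)-\deg_U\mu\ \ge 0.
\]
We call $\mu$ \emph{interior} if every nonempty proper subset of $[n]$ has positive slack.
\end{definition}

\begin{proposition}\label{prop:Fiber}
If $\Gamma_\mu$ is connected, then $J_I$ has no minimal generator of multidegree $\mu$. If moreover $k=3$, then $(J_I)_\mu$ lies in the ideal generated by the quadrics of $J_I$.
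\end{proposition}
\begin{proof}
The space $(J_I)_\mu$ is spanned by differences of monomials of multidegree $\mu$. By connectivity it is spanned by the differences along edges of $\Gamma_\mu$. Each of these is a variable times an element of $J_I$ of degree $k-1$.
\end{proof}

\begin{lemma}\label{lem:Interior}
Suppose $\Gamma_\mu$ is disconnected. Then there are disjoint sets $U_0,V$ with $\delta_\mu(U_0)=\delta_\mu(U_0\cup V)=0$ such that, for the minor $\rho(\,\cdot\mid U_0)$ on $V$, the part of $\mu$ in the variables of $V$ is interior and has a disconnected fiber graph. The slack of $U\subseteq V$ in this minor is $\delta_\mu(U_0\cup U)$.
\end{lemma}
\begin{proof}
Suppose $\delta_\mu(U)=0$ with $\emptyset\ne U\ne[n]$. Every factor $m$ in every factorization of $\mu$ then has $\deg_Um=\rho(U)$. By (P2), a vertex of $\Gamma_\mu$ is a pair of vertices of the fiber graphs of two minors. Moving along an edge in one of these graphs, with the other vertex fixed, is a move along an edge of $\Gamma_\mu$. So one of the two graphs is disconnected, and we conclude by induction on $n$. The formula for the slack follows from $\delta_\mu(U_0)=0$.
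\end{proof}

\subsection{The matroid of a multidegree}
We follow~\cite{O11} for matroids and abbreviate $X\cup\{e\}$ and $X\setminus\{e\}$ to $X+e$ and $X-e$. A \emph{$k$-matroid} is a matroid of positive rank whose ground set is a disjoint union of $k$ bases. For a subset $X$ of a $k$-matroid we put $\delta(X)=kr(X)-|X|\ge0$.

Let $\mu\neq1$ be a product of $k$ generators. Let $E$ contain one \emph{copy} of $x_i$ for each occurrence of $x_i$ in $\mu$, and let $E_U$ be the set of copies of variables indexed by $U$. The subsets of $E$ whose product divides a generator of $I$ are the independent sets of a matroid $M_\mu$, with rank function
\begin{equation}\label{eq:Rank}
r(X)=\min_{U\subseteq[n]}\big(\rho(U)+|X\setminus E_U|\big)
\end{equation}
(see~\cite[Chapter~44]{S03}). It is a $k$-matroid. Multiplying out each part maps the ordered partitions of $E$ into $k$ bases onto the vertices of $\Gamma_\mu$.

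\begin{lemma}\label{lem:Copies}
\begin{enumerate}
\item If $\mu$ is interior, then $\delta(X)\ge1$ for all $\emptyset\ne X\subsetneq E$.
\item If $M_\mu|X$ has no coloops, then $r(X)=\rho(U)$, where $U$ indexes the variables which have a copy in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U'$ attain the minimum in~\eqref{eq:Rank}. Then
\[
\delta(X)=\delta_\mu(U')+|E_{U'}\setminus X|+(k-1)|X\setminus E_{U'}|.
\]
So $\delta(X)=0$ forces $X=E_{U'}$ and $\delta_\mu(U')=0$, which proves (1). By~\eqref{eq:Rank}, every element of $X\setminus E_{U'}$ is a coloop of $M_\mu|X$. In (2) we therefore have $U\subseteq U'$ and $r(X)\le\rho(U)\le\rho(U')=r(X)$.
\end{proof}

\section{Tight sets}\label{sec:Tight}

From now on $\ell=k-1\ge2$. In this section $M$ is any matroid.

\begin{definition}
A set $W$ is \emph{sparse} if $|X|\le\ell r(X)$ for all $X\subseteq W$, and \emph{strictly sparse} if $|X|\le\ell r(X)-1$ for all nonempty $X\subseteq W$. A sparse set $X$ is \emph{tight} if $|X|=\ell r(X)$. A strictly sparse set $\Lambda$ is \emph{critical} if $|\Lambda|=\ell r(\Lambda)-1$.
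\end{definition}

The matroid union theorem says that a set is a union of independent sets of matroids $M_1,\ldots,M_s$, one from each, if and only if all its subsets $X$ satisfy $|X|\le\sum_ir_{M_i}(X)$~\cite[Chapter~42]{S03}. Thus the sparse sets are the disjoint unions of $\ell$ independent sets. A tight set $X$ is a disjoint union of $\ell$ bases of $M|X$, so $M|X$ has no coloops. Since $\ell r-1$ is nondecreasing and submodular, the strictly sparse sets are the independent sets of a matroid~\cite[Section~11.1]{O11}. We call it the \emph{Dilworth truncation}, and denote it by $D$ and its rank function by $r_D$.

By submodularity, a union of tight subsets of a sparse set $W$ is tight. So $W$ has a largest tight subset, which we denote by $\tau(W)$. It is empty exactly when $W$ is strictly sparse. If $X\subseteq W$ is tight and $Y\subseteq W\setminus X$, then
\[
\ell r_{M/X}(Y)-|Y|=\ell r(X\cup Y)-|X\cup Y|.
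\]
Hence $W\setminus X$ is sparse in $M/X$, and
\begin{equation}\label{eq:Contract}
\tau_{M/X}(W\setminus X)=\tau(W)\setminus X.
\end{equation}

\begin{lemma}\label{lem:Critical}
Let $W$ be strictly sparse.
\begin{enumerate}
\item The maximal critical subsets of $W$ are pairwise disjoint.
\item If $z\notin W$ is not a loop, then $W+z$ is sparse. Either $\tau(W+z)=\emptyset$, or $\tau(W+z)=\Lambda+z$ for a maximal critical subset $\Lambda$ of $W$ with $z\in\cl(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $g(X)=\ell r(X)-|X|$ is submodular, and it is positive on nonempty subsets of $W$. If critical subsets $\Lambda,\Lambda'$ meet, then $g(\Lambda\cup\Lambda')\le2-g(\Lambda\cap\Lambda')\le1$. So their union is critical, which proves (1).

Adding $z$ to a set lowers $g$ by at most one, and $g(\{z\})=\ell-1>0$. So $W+z$ is sparse, and its nonempty tight subsets are exactly the sets $\Lambda+z$ with $\Lambda\subseteq W$ critical and $z\in\cl(\Lambda)$. This proves (2).
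\end{proof}

\section{An exchange property}\label{sec:Exchange}

Sets $X$ and $Y$ are \emph{skew modulo} $F$ if the nonnegative integer
\[
\sqcap_F(X,Y)=r(X\cup F)+r(Y\cup F)-r(X\cup Y\cup F)-r(F)
\]
is zero. In a representable matroid, the spans of two sets which are not skew share a nonzero vector, and a hyperplane avoiding that vector contains neither set. An arbitrary matroid need not have such a vector, even in an extension. The next lemma does without it.

We first recall Edmonds' augmentation step (\cite{E65}; see~\cite[Section~42.3]{S03}). Given disjoint independent sets $N_1,\ldots,N_\ell$, call an element $y$ a \emph{sink} if $y\notin\cl(N_c)$ for some $c$. Draw an arc $y\to y'$ whenever, for some $c$, we have $y\in\cl(N_c)\setminus N_c$ and $y'\in N_c$ lies in the circuit of $N_c+y$. Let $y_0,\ldots,y_s$ be a shortest path from an element $y_0\notin\bigcup_c N_c$ to the set of sinks. Move $y_j$ to the part which contained $y_{j+1}$ for each $j<s$, and move $y_s$ to a part which did not span it. Then all parts remain independent.

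\begin{lemma}\label{lem:Hyperplane}
Let $W$ be a sparse set with $|W|=\ell r(M)-1$. Let $X$ and $Y$ be disjoint from $W$ and not skew modulo $\tau(W)$. Then $W$ has a partition into $\ell-1$ bases and an independent set $N$ such that $\cl(N)$ contains neither $X$ nor $Y$.
\end{lemma}
\begin{proof}
A suitable partition in $M/\tau(W)$ gives one in $M$ when we add to its parts $\ell$ disjoint bases of $\tau(W)$. By~\eqref{eq:Contract} we may therefore assume $\tau(W)=\emptyset$.

Partition $W$ into independent sets $N_1,\ldots,N_\ell$. All but one are bases, and since $\ell\ge2$ we may assume that $N_1$ is a basis. Let $L$ be the set of elements of $W$ from which no sink can be reached. Each $N_c\cap L$ spans $L$, so $L$ is tight and hence empty. Thus every element of $W$ has a finite distance to the sinks. List $N_1=\{e_1,\ldots,e_{r(M)}\}$ in order of nonincreasing distance.

The sets $X,Y$ are skew modulo $N_1$ but not modulo $\emptyset$. So there is an index $i$ such that $F=\{e_1,\ldots,e_{i-1}\}$ and $e=e_i$ satisfy $\sqcap_{F+e}(X,Y)<\sqcap_F(X,Y)$. Write $\chi(Z)=1$ if $e\in\cl(Z\cup F)$ and $\chi(Z)=0$ otherwise. Since $e\notin\cl(F)$,
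\[
\sqcap_F(X,Y)-\sqcap_{F+e}(X,Y)=\chi(X)+\chi(Y)-\chi(X\cup Y).
\]
This is positive only if
\begin{equation}\label{eq:Guts}
e\in\cl(X\cup F)\cap\cl(Y\cup F).
\end{equation}

Let $e,y_1,\ldots,y_s$ be a shortest path from $e$ to the sinks. Add to $M$ an element $e'$ parallel to $e$. It has the same outgoing arcs as $e$, together with $e'\to e$, and it is a sink exactly when $e$ is. So $e',y_1,\ldots,y_s$ is a shortest path from $e'$, and augmenting along it partitions $W+e'$ into $\ell$ bases. Each $y_j$ is strictly closer to the sinks than $e$, so none lies in $F+e$. Hence the new first basis still contains $F+e$, and it does not contain $e'$.

Let $N$ be this basis with $e$ removed, and replace $e'$ by $e$ in the basis which contains it. We obtain a partition of $W$ with $F\subseteq N$ and $e\notin\cl(N)$. By~\eqref{eq:Guts}, $\cl(N)$ contains neither $X$ nor $Y$.
\end{proof}

\begin{definition}
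Let $M$ be a $k$-matroid on $E$. A basis $B$ is \emph{removable} if $E\setminus B$ is sparse, that is, if $B$ occurs in a partition of $E$ into bases. The graph $\calG(M)$ has the removable bases as vertices. Two of them, $B$ and $B+t-f$, are adjacent if $E$ has a partition into bases $(B,B_1,\ldots,B_\ell)$ such that $t\in B_1$ and $B_1-t+f$ is a basis.
\end{definition}

\begin{lemma}\label{lem:Graphs}
If $\calG(M_\mu)$ is connected, then so is $\Gamma_\mu$.
\end{lemma}
\begin{proof}
Partitions with the same first basis agree in the first position. An edge of $\calG(M_\mu)$ gives partitions $(B,B_1,B_2,\ldots)$ and $(B+t-f,B_1-t+f,B_2,\ldots)$, which agree in the third position. So any two partitions are joined by a sequence in which consecutive terms agree in some position. Such a sequence maps to a walk in $\Gamma_\mu$.
\end{proof}

\begin{proposition}\label{prop:Exchange}
Let $M$ be a $k$-matroid on $E$, let $\calC$ be a component of $\calG(M)$, and let $B\in\calC$ and $t\in E\setminus B$. Put
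\[
X=\{f\in B:B+t-f\in\calC\},\qquad W=E\setminus(B+t).
\]
Then $t\in\cl(X\cup\tau(W))$.
\end{proposition}
\begin{proof}
Let $K$ be the circuit of $B+t$. It contains $X+t$; put $Y=K\setminus(X+t)$. Suppose that $X+t$ and $Y$ are not skew modulo $\tau(W)$. Lemma~\ref{lem:Hyperplane} gives a partition $(N,B_2,\ldots,B_\ell)$ of $W$ and elements $x\in X+t$ and $y\in Y$ outside $\cl(N)$. Then
\[
(B+t-x,\ N+x,\ B_2,\ldots,B_\ell)\quad\text{and}\quad(B+t-y,\ N+y,\ B_2,\ldots,B_\ell)
\]
are partitions of $E$ into bases. So $B+t-y$ is adjacent to $B+t-x\in\calC$, contradicting $y\notin X$.

Thus $X+t$ and $Y$ are skew modulo $\tau(W)$. Let $r'$ be the rank function of $M/\tau(W)$. Since $K$ is a circuit,
\[
r'(X+t)+r'(Y)=r'(K)=r'(X\cup Y)\le r'(X)+r'(Y).
\]
Hence $r'(X+t)=r'(X)$.
\end{proof}

\section{A connectivity criterion}\label{sec:Criterion}

We would like to move any removable basis toward a fixed target. If this fails, the bases of a component which come closest to the target give a family of the following kind.

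\begin{definition}
Let $W$ be a sparse set and $j\ge1$. An \emph{exchange family over $W$} is a nonempty family $\calF$ of $j$-element sets, disjoint from $W$, with the following property. For every $Q\in\calF$ the set $W\cup Q$ is sparse, and every $t\in Q$ satisfies
\begin{equation}\label{eq:Family}
t\in\cl\Big(\{f\notin Q:Q-t+f\in\calF\}\ \cup\ \tau\big(W\cup(Q-t)\big)\Big).
\end{equation}
The \emph{support} of $\calF$ is the union of its members.
\end{definition}

If $j\ge2$ and $z$ is in the support, then $\calF_z=\{Q-z:z\in Q\in\calF\}$ is an exchange family over $W+z$. This is immediate from the definition.

\begin{proposition}\label{prop:Family}
The support of an exchange family over $W$ is dependent in $M/\tau(W)$.
\end{proposition}
\begin{proof}
We use induction on $j$, for all matroids at once. By~\eqref{eq:Contract}, $\calF$ is an exchange family over $W\setminus\tau(W)$ in $M/\tau(W)$. So we may assume that $W$ is strictly sparse. Suppose that the support $Z$ is independent. If $j=1$, then~\eqref{eq:Family} gives $t\in\cl(Z-t)$ for $t\in Z$, a contradiction.

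Let $j\ge2$ and $z\in Z$. By induction, the support $Z_z\subseteq Z$ of $\calF_z$ is dependent in $M/\tau(W+z)$. Hence $\tau(W+z)\ne\emptyset$. By Lemma~\ref{lem:Critical} it equals $\Lambda_z+z$, where $\Lambda_z$ is a maximal critical subset of $W$ and $z\in\cl(\Lambda_z)$. No $f\in Z_z$ lies in $\cl(\Lambda_z)$, because $\Lambda_z+z$ is tight and $W+z+f$ is sparse. So $Z\setminus\cl(\Lambda_z)$ is dependent in $M/\Lambda_z$, which means that
\begin{equation}\label{eq:Drop}
r(Z\cup\Lambda_z)-|Z|\le r(\Lambda_z)-|Z\cap\cl(\Lambda_z)|-1.
\end{equation}

Let $\Lambda_1,\ldots,\Lambda_s$ be the distinct sets among the $\Lambda_z$. Their closures cover $Z$. Submodularity and~\eqref{eq:Drop} give
\[
r\Big(\bigcup_i\Lambda_i\Big)\le|Z|+\sum_i\big(r(Z\cup\Lambda_i)-|Z|\big)\le\sum_ir(\Lambda_i)-s.
\]
The $\Lambda_i$ are disjoint critical sets and their union is sparse, so
\[
\ell\sum_ir(\Lambda_i)-s=\Big|\bigcup_i\Lambda_i\Big|\le\ell\sum_ir(\Lambda_i)-\ell s.
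\]
This is impossible, since $\ell\ge2$ and $s\ge1$.
\end{proof}

\begin{theorem}\label{thm:Criterion}
Let $M$ be a $k$-matroid on $E$, with $k\ge3$. Suppose that
\begin{equation}\label{eq:H}
|S|\le r(S)+r_D(S)\quad\text{for every }S\subsetneq E.
\end{equation}
Then $\calG(M)$ is connected.
\end{theorem}
\begin{proof}
Call $A\subseteq E$ a \emph{target} if $A$ spans $M$, $|A|=r(M)+1$, and $E\setminus A$ is strictly sparse. Targets exist. Indeed, for $e\in E$, condition~\eqref{eq:H} and the union theorem split $E-e$ into an independent set $B$ and a strictly sparse set. These have at most $r(M)$ and $\ell r(M)-1$ elements, so $B$ is a basis and $B+e$ is a target.

A target $A$ contains a unique circuit $K_A$, and the bases inside $A$ are the sets $A-z$ with $z\in K_A$. They are removable by Lemma~\ref{lem:Critical}(2). Apply Proposition~\ref{prop:Exchange} with $B=A-z$ and $t=z$. Since $\tau(E\setminus A)=\emptyset$, the set $X\subseteq K_A-z$ spans $z$, so $X=K_A-z$. Thus all bases inside $A$ lie in one component of $\calG(M)$, and we say that $A$ \emph{belongs} to it.

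Fix a component $\calC_0$ to which some target belongs, and suppose that $\calC$ is another component. Choose a target $A_0$ belonging to $\calC_0$ and a basis $B_0\in\calC$ so that $C=B_0\setminus A_0$ has as few elements as possible. Then $C\ne\emptyset$. Call a target $A$ \emph{admissible} if it belongs to $\calC_0$ and $B\setminus A=C$ for some $B\in\calC$. Admissible targets are disjoint from $C$.

\smallskip
\noindent\emph{Claim.} Let $A$ be admissible and $z\in K_A$. Then $(E\setminus A)+z$ contains a circuit $D_{A,z}$ of $D$ through $z$, such that $A-z+t$ is an admissible target for every $t\in D_{A,z}-z$.
\smallskip

To prove this, put
\[
W=E\setminus(A\cup C),\qquad\calF=\{A\setminus B:B\in\calC,\ B\setminus A=C\}.
\]
The set $W$ is strictly sparse, and the members of $\calF$ have $|C|+1\ge2$ elements. Let $Q=A\setminus B$ be one of them, so that $W\cup Q=E\setminus B$ is sparse. If $t\in Q$ and $f\in B$ satisfy $B+t-f\in\calC$, then $f\notin C$ by the minimality of $|C|$, and so $Q-t+f\in\calF$. Proposition~\ref{prop:Exchange} now shows that $\calF$ is an exchange family over $W$.

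By Proposition~\ref{prop:Family} its support is a dependent subset of $A$, so it contains $z$. The family $\calF_z$ over $W+z$ has its support in the independent set $A-z$. By Proposition~\ref{prop:Family} again, $W+z$ is not strictly sparse. So it contains a circuit $D_{A,z}$ of $D$. As $E\setminus A$ is independent in $D$, this circuit passes through $z$ and is the only one in $(E\setminus A)+z$.

Let $t\in D_{A,z}-z$ and $A'=A-z+t$. Then $E\setminus A'$ is independent in $D$ and $A'$ contains the basis $A-z$, so $A'$ is a target belonging to $\calC_0$. Since $z$ is in the support of $\calF$, there is $B\in\calC$ with $B\setminus A=C$ and $z\notin B$. Also $t\notin B$, because $t\in W$. Hence $B\setminus A'=C$, and the claim is proved.

Now consider all targets $A$ which can be reached from $A_0$ by the steps $A\mapsto A'=A-z+t$ of the claim, and let $S$ be the union of their circuits $K_A$. Since $A'-t$ is a basis, we have $t\in K_{A'}$. Hence every $D_{A,z}$ lies in $S$. A step does not change $\cl(S\cap A)$, because both $z$ and $t$ are spanned by $(S\cap A)-z$, through the circuits $K_A$ and $K_{A'}$. It does not change $\cl_D(S\setminus A)$ either, because $z$ and $t$ lie in the circuit $D_{A,z}\subseteq(S\setminus A)+z$.

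Every $z\in S$ lies in some $K_A$, and then it lies in both $\cl(S\cap A)$ and $\cl_D(S\setminus A)$. Therefore $S\cap A_0$ spans $S$ in $M$, and $S\setminus A_0$ spans $S$ in $D$. Since $K_{A_0}\subseteq S\cap A_0$, we get
\[
r(S)+r_D(S)\le|S\cap A_0|-1+|S\setminus A_0|=|S|-1.
\]
But $S$ is disjoint from $C$, so $S\ne E$. This contradicts~\eqref{eq:H}.
\end{proof}

\section{Defining equations of polymatroidal ideals}\label{sec:Main}

It remains to see what a failure of~\eqref{eq:H} means for a polymatroid. For disjoint nonempty sets $U_1,\ldots,U_s$ and a set $U$ disjoint from them, the \emph{defect} of $U_1,\ldots,U_s$ over $U$ is
\[
\sum_i\rho(U_i\mid U)-\rho(U_1\cup\cdots\cup U_s\mid U).
\]
By submodularity it is nonnegative, and it does not increase when a member is shrunk or omitted. The family is \emph{minimally dependent} over $U$ if its defect is positive while every proper subfamily has defect zero.

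\begin{lemma}\label{lem:Simplex}
If there is a minimally dependent family with $s$ members, then some face of $P(I)$ is a negative simplex of dimension $s-1$.
\end{lemma}
\begin{proof}
Choose such a family $U_1,\ldots,U_s$, over any $U$, with $\sum_i|U_i|$ minimal. Suppose $U_1=V\sqcup V'$ with both parts nonempty. By minimality, $V,U_2,\ldots,U_s$ has defect zero over $U$. So for $H\subseteq\{2,\ldots,s\}$ and $U_H=\bigcup_{i\in H}U_i$ we have $\rho(U_H\mid U\cup V)=\sum_{i\in H}\rho(U_i\mid U)$. Moreover
\[
\rho(V'\mid U\cup V)-\rho(V'\cup U_H\mid U\cup V)=\rho(U_1\mid U)-\rho(U_1\cup U_H\mid U).
\]
Thus every subfamily of $V',U_2,\ldots,U_s$ has the same defect over $U\cup V$ as the corresponding subfamily of $U_1,\ldots,U_s$ has over $U$. This contradicts minimality.

So all the $U_i$ are singletons, say $U_i=\{i\}$. Put $a_i=\rho(\{i\}\mid U)$, and let $c>0$ be the defect. The base polytope of the minor $\rho(\,\cdot\mid U)$ on $[s]$ is
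\[
\Big\{y\in\mathbb{R}^s:y_i\le a_i,\ \sum_iy_i=\sum_ia_i-c\Big\}=a-c\cdot\operatorname{conv}\{e_1,\ldots,e_s\}.
\]
Now apply (P1).
\end{proof}

\begin{proposition}\label{prop:Obstruction}
Suppose $\mu$ is interior and $M_\mu$ violates~\eqref{eq:H}.
\begin{enumerate}
\item There is a minimally dependent family with at least $k+1$ members.
\item There are $k+1$ pairwise disjoint subsets of $[n]$ of slack one.
\item If $\mu=m\nu$, where $m$ is a generator and $\nu$ is a product of $\ell$ generators, then $\deg_U\nu=\ell\rho(U)$ for some nonempty proper subset $U$ of $[n]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S\subsetneq E$ satisfy $|S|>r(S)+r_D(S)$, and let $W$ be a maximal strictly sparse subset of $S$. For each $z\in S\setminus W$, Lemma~\ref{lem:Critical} gives a maximal critical subset $\Lambda$ of $W$ with $\tau(W+z)=\Lambda+z$. Let $\Lambda_1,\ldots,\Lambda_s$ be the distinct sets which arise. Let $S_i$ consist of $\Lambda_i$ and the elements $z$ which give rise to it.

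The $S_i$ are disjoint, and $r_i:=r(S_i)=r(\Lambda_i)$. Each $S_i$ is a union of tight sets, so it has no coloops. Let $U_i$ index the variables with a copy in $S_i$. By Lemma~\ref{lem:Copies}(2), for $H\subseteq[s]$,
\[
d_H:=\sum_{i\in H}r_i-r\Big(\bigcup_{i\in H}S_i\Big)=\sum_{i\in H}\rho(U_i)-\rho\Big(\bigcup_{i\in H}U_i\Big).
\]
If $|H|\ge2$, the set $\bigcup_{i\in H}\Lambda_i$ is strictly sparse but not critical. It has $\ell\sum_{i\in H}r_i-|H|$ elements and rank $\sum_{i\in H}r_i-d_H$, so
\begin{equation}\label{eq:Defect}
\ell d_H\le|H|-2.
\end{equation}
For $|H|=2$ this gives $d_H=0$, hence $\rho(U_i\cap U_j)=0$ for $i\ne j$. Variables dividing $\mu$ have positive rank, so the $U_i$ are disjoint.

Put $\delta_i=\delta(S_i)$, which is at least one by Lemma~\ref{lem:Copies}(1). We have
\[
\sum_i(r_i-\delta_i+1)=\sum_i|S_i\setminus\Lambda_i|=|S|-r_D(S)>r(S)\ge r\Big(\bigcup_iS_i\Big),
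\]
that is,
\begin{equation}\label{eq:Lower}
d_{[s]}\ge1+\sum_i(\delta_i-1)\ge1.
\end{equation}
So some subfamily of $U_1,\ldots,U_s$ is minimally dependent over $\emptyset$. By~\eqref{eq:Defect} it has at least $\ell+2=k+1$ members. This proves (1).

Since $\bigcup_iS_i$ is a nonempty proper subset of $E$, Lemma~\ref{lem:Copies}(1) and~\eqref{eq:Lower} give
\[
1\le\delta\Big(\bigcup_iS_i\Big)=\sum_i\delta_i-kd_{[s]}\le\sum_i\big(\delta_i-k(\delta_i-1)\big)-k.
\]
A term of the last sum is $1$ if $\delta_i=1$ and negative otherwise. So $\delta_i=1$ for at least $k+1$ indices. Each $U_i$ is nonempty and proper, so $1\le\delta_\mu(U_i)\le k\rho(U_i)-|S_i|=\delta_i$. This proves (2).

For (3), let $B$ be a removable basis whose product is $m$, and put $G=E\setminus B$. Let $X\subseteq G$ be tight, and let $U$ attain the minimum in~\eqref{eq:Rank}. Then
\[
\ell\rho(U)+(\ell-1)|X\setminus E_U|=|X\cap E_U|\le|G\cap E_U|=\deg_U\nu\le\ell\rho(U).
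\]
So $X=G\cap E_U$ and $\deg_U\nu=\ell\rho(U)$. If (3) failed, the only tight subsets of $G$ would be $\emptyset$ and $G$, and $G-t$ would be strictly sparse for all $t\in G$. For $e\in G$ we could write $E-e=B\cup(G-e)$. For $e\in B$ we could choose $t\in G$ with $B-e+t$ a basis and write $E-e=(B-e+t)\cup(G-t)$. Every proper subset of $E$ would then be the union of an independent set and a strictly sparse set, and~\eqref{eq:H} would hold.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $I$ be a polymatroidal ideal with rank function $\rho$, and let $\mu$ be a product of $k\ge3$ generators. Suppose that $J_I$ has a minimal generator of multidegree $\mu$, or merely that $\Gamma_\mu$ is disconnected. Then all of the following hold.
\begin{enumerate}
\item Among the faces of $P(I)$ are a positive and a negative simplex of dimension $k$.
\item There are $k+1$ sets of slack one whose pairwise intersections all equal a single set of slack zero. There are also $k+1$ sets of slack one whose pairwise unions all equal a single set of slack zero.
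\item For every factorization $\mu=m_1\cdots m_k$ into generators and every $i$, there is a set $U$ with $\deg_Um_i<\rho(U)$ and $\deg_Um_j=\rho(U)$ for all $j\ne i$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Fiber}, $\Gamma_\mu$ is disconnected. Let $U_0$ and $V$ be as in Lemma~\ref{lem:Interior}, and let $\mu'$ be the part of $\mu$ in the variables of $V$. By Lemma~\ref{lem:Graphs} and Theorem~\ref{thm:Criterion}, $M_{\mu'}$ violates~\eqref{eq:H}. So Proposition~\ref{prop:Obstruction} applies to the minor $\rho(\,\cdot\mid U_0)$ on $V$ and to $\mu'$.

Its first part, with Lemma~\ref{lem:Simplex} and (P1), gives a negative simplex face of $P(I)$ of dimension at least $k$. Faces of negative simplices are negative, so there is one of dimension exactly $k$. Adding $U_0$ to the sets from its second part gives the first family in (2). Now let $I^*$ and $w$ be as in (P3). The fiber graph of $w^k/\mu$ for $I^*$ is isomorphic to $\Gamma_\mu$, and the slack of $U$ there is $\delta_\mu([n]\setminus U)$. Applying what we have just proved to $I^*$ gives the positive simplex and the second family.

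For (3), apply Proposition~\ref{prop:Obstruction}(3) to the parts of $m_i$ and $\mu/m_i$ in the variables of $V$. We obtain $U_0\subsetneq U\subsetneq U_0\cup V$ with $\deg_Um_j=\rho(U)$ for all $j\ne i$. Since $\mu'$ is interior, $\delta_\mu(U)>0$, and so $\deg_Um_i<\rho(U)$.
\end{proof}

\begin{corollary}\label{cor:Quadrics}
Let $I$ be polymatroidal. If no face of $P(I)$ is a negative tetrahedron, or if no face is a positive tetrahedron, then $J_I$ and the defining ideal of $R[It]$ are generated by quadrics.
\end{corollary}
\begin{proof}
A simplex of dimension $k\ge3$ has a tetrahedral face of the same sign, so Theorem~\ref{thm:Main}(1) gives the statement for $J_I$. Polymatroidal ideals are of fiber type~\cite{HHV05} and have linear resolutions~\cite{CH03}. So the remaining equations of $R[It]$ are bilinear in the $x_i$ and the $T_m$.
\end{proof}

\begin{corollary}\label{cor:Products}
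Let $I_1,\ldots,I_s$ be polymatroidal ideals whose base polytopes have no negative tetrahedral face. For example, each may be a monomial prime ideal or an arbitrary polymatroidal ideal in at most three of the variables. Then the Rees algebra of $I_1\cdots I_s$ is defined by quadrics.
\end{corollary}
\begin{proof}
By (P4), a face of $P(I_1\cdots I_s)$ is a Minkowski sum of faces of the $P(I_j)$. Every Minkowski summand of a simplex is a translate of a nonnegative multiple of it. So no face is a negative tetrahedron, and Corollary~\ref{cor:Quadrics} applies.
\end{proof}

When all the $I_j$ are prime, this follows from Conca's theorem that transversal polymatroids have Koszul base rings~\cite{C07}. The remaining corollaries make no assumption on the polytope.

\begin{corollary}\label{cor:Squarefree}
Let $I$ be any polymatroidal ideal. If $J_I$ has a minimal generator of degree at least three and multidegree $\mu$, then every monomial of $\K[\bT]$ of multidegree $\mu$ is squarefree. In particular, every binomial $T_m^2T_{m'}-T_{m_1}T_{m_2}T_{m_3}\in J_I$ lies in the ideal generated by the quadrics of $J_I$.
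\end{corollary}
\begin{proof}
By Theorem~\ref{thm:Main}(3), the factors in any factorization of $\mu$ are distinct.
\end{proof}

\begin{corollary}\label{cor:Disjoint}
Let $M$ be a $k$-matroid, $k\ge3$, in which $|F|\le kr(F)-2$ for every nonempty proper flat $F$. Then any two ordered partitions of the ground set into bases are joined by a sequence of steps, each of which leaves at least one basis in place. For $k=3$ these steps are White's quadratic moves.
\end{corollary}
\begin{proof}
Take $\rho=r$ and let $\mu$ be the product of all the variables, so that the vertices of $\Gamma_\mu$ are the partitions. A nonempty set which does not span has slack at least two. So the sets of slack one are the complements of single elements, and the intersection of two of them has positive slack. By Theorem~\ref{thm:Main}(2), $\Gamma_\mu$ is connected.
\end{proof}

\section{Concluding Remarks and Questions}\label{sec:Conclusion}

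\begin{remark}\label{rem:Left}
Conditions (1)--(3) of Theorem~\ref{thm:Main} can hold when $\Gamma_\mu$ is connected. Let $M$ be the sparse paving matroid of rank five on $[10]$ whose only circuit-hyperplane is $[5]$, and let $\mu=(x_1\cdots x_5)^2x_6\cdots x_{10}$. The circuit $[5]$ and the complementary cocircuit give the simplices in (1). The sets $\{i\}$ with $i\le5$ and $[10]-j$ with $j\ge6$ give (2). Each factor misses some $x_i$ with $i\le 5$, which gives (3). Yet $\Gamma_\mu$ is connected by~\cite{YY25}. So a proof of the full conjecture along these lines must also handle three bases whose doubly used elements contain a circuit while their singly used elements contain a cocircuit. We have not been able to do this. Note also that the polytope of a matroid with a circuit and a cocircuit of size at least four has tetrahedra of both signs. For matroids, the useful parts of Theorem~\ref{thm:Main} are therefore (2) and (3).
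\end{remark}

\begin{remark}
Lemma~\ref{lem:Hyperplane} can fail for skew sets. Let $\ell=2$, let $p\in\mathbb{F}_2^4$ have odd weight, and let $W$ consist of the seven other vectors of odd weight. This set is strictly sparse. Among the eight vectors of odd weight the complement of a basis is a basis, so $p\notin\cl(N)$ in every partition of $W$. If $a$ and $b$ are nonzero vectors with $a+b=p$, then $\cl(N)$ always contains one of them. Compare the binary examples in~\cite[Theorem~14.1]{E26}. This is why Proposition~\ref{prop:Exchange} works with a whole circuit, and not with one prescribed exchange.
\end{remark}

\begin{question}
Is the toric ring of $I$ Koszul when $P(I)$ has no negative tetrahedral face? Does $J_I$ then have a quadratic Gr\"obner basis? The Fano matroid is not a counterexample, since its polytope has tetrahedra of both signs.
\end{question}

\begin{question}
For a collection of ideals as in Corollary~\ref{cor:Products}, is there an incidence condition, like the $\mathsf{L}$-free condition of~\cite{DJ20}, under which the multi-Rees algebra is defined by quadrics?
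\end{question}

\end{document}
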